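\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fr}[1]{F\langle #1\rangle}
\newcommand{\Sq}[1]{M\langle #1\rangle}

\begin{document}

\title{Nielsen--Schreier varieties via multilinear elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A variety of algebras is called Nielsen--Schreier if subalgebras of its free algebras are free. In characteristic zero, Dotsenko and Umirbaev used homotopical algebra to deduce this property from two conditions on Gr\"obner bases of the corresponding operad. We give a short elementary proof of their theorem: a relation in a subalgebra is first linearized, after which generators can be eliminated one at a time by cutting trees. The proof uses only the first of the two conditions. That condition is also necessary, so we obtain the characterization of Nielsen--Schreier varieties conjectured by Dotsenko and Umirbaev.
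\end{abstract}

\maketitle

\section{Introduction}

The theorem of Nielsen and Schreier on subgroups of free groups has several classical counterparts in ring theory. Subalgebras of free algebras are free in the varieties of all nonassociative algebras (Kurosh \cite{Ku}), of Lie algebras (Shirshov \cite{Sh1} and Witt \cite{Wi}), and of commutative or anticommutative algebras (Shirshov \cite{Sh2}). A variety with this property is called a Nielsen--Schreier variety.

In characteristic zero, Umirbaev \cite{Um} characterized such varieties by two conditions on universal multiplicative enveloping algebras: the envelope of a free algebra must be a free associative algebra, and it must be a free module over the envelope of each homogeneous subalgebra. Dotsenko and Umirbaev \cite[Th.~4.1]{DU} found a sufficient condition that can be checked by computation. They proved that a variety with operad $\calO$ is Nielsen--Schreier if the leading terms of the reduced Gr\"obner bases of the shuffle operad $\calO^f$ satisfy both of the following requirements:
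\begin{itemize}
\item[(M1)] under the reverse graded path-lexicographic ordering, the minimal leaf of every leading term is a child of the root;
\item[(M2)] under some ordering, all leading terms are left combs in which the two smallest leaves are siblings.
\end{itemize}
This covers, among many others, pre-Lie algebras and Lie-admissible algebras. The proof establishes Poincar\'e--Birkhoff--Witt theorems for envelopes and for K\"ahler differentials, and the freeness of one envelope over another. It then combines these with Andr\'e--Quillen homology and a base change spectral sequence.

It was conjectured in \cite[Conj.~4.8]{DU} that (M2) can be dropped. Dotsenko and Zhakhayev \cite{DZ} recently supported this conjecture by exhibiting Nielsen--Schreier varieties that do not satisfy (M2). Their argument avoids homology, but it too passes through the freeness of one envelope over another, which is verified for the identities in question, and through Cohn's theory of free associative algebras.

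We give a direct proof of the theorem of Dotsenko and Umirbaev, in the following stronger form.

\begin{itheorem}[Th.~\ref{th:main}]
Let $\frM$ be a variety over a field of characteristic zero, and let $\calO$ be its operad. Assume that, for some admissible ordering, the minimal leaf of every leading term of the reduced Gr\"obner basis of $\calO^f$ is a child of the root. Then $\frM$ is a Nielsen--Schreier variety.
\end{itheorem}

The only result about operads that the proof uses is that normal monomials form a basis. The converse also holds (Theorem~\ref{th:equiv}), which settles the conjecture. In particular, the second of Umirbaev's conditions follows from the first.

Let us explain the idea and its origins. Shirshov \cite{Sh1} studied subalgebras of a free Lie algebra by repeatedly passing to the subalgebra of codimension one that omits a generator $y$. The freeness of that subalgebra is a case of Lazard elimination \cite[Ch.~II, \S2, no.~9]{Bo}. Both \cite{DU} and \cite{DZ} follow this strategy, and most of their work goes into proving the analogous freeness statement. The difficulty is that $y$ may occur in a monomial many times. If it occurs at most once, elimination amounts to cutting a tree at the parent of $y$, and this operation is known to respect normal monomials \cite[proof of Lemma~4.2]{DU}. The new step here is to linearize a hypothetical relation, together with the elements that satisfy it, \emph{before} eliminating anything. Shirshov's descent then takes place in a finite-dimensional algebra in which no generator can be repeated; such algebras are a finite version of Barratt's twisted algebras \cite{Ba}. The reduction to homogeneous subalgebras is classical, see \cite{Le}. We prove all these steps below.

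\medskip

Section~\ref{sec:recoll} fixes the terminology. Section~\ref{sec:elim} treats the multilinear version of the problem, and Section~\ref{sec:crit} deduces the main theorem from it. The remaining two sections are not needed for that theorem: Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:example} gives an application.

\section{Conventions and recollections}\label{sec:recoll}

Throughout, $\kk$ is a field of characteristic zero, $\frM$ is a variety of $\kk$-algebras, and $\calO$ is its operad. We keep the standing assumptions of \cite{DU}: the structure operations are multilinear and of arity at least two, there are finitely many of them in each arity, and $\calO(1)=\kk$. We write $[n]=\{1,\ldots,n\}$.

\subsection{Free algebras}

A \emph{product} of elements $a_1,\ldots,a_m$ is an expression built from structure operations that uses each $a_i$ once. For an algebra $A$, we denote by $A^2$ the span of all products with $m\ge2$. If $A$ is positively graded, then homogeneous elements that span $A$ modulo $A^2$ generate $A$, by induction on the degree.

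The free $\frM$-algebra $\Fr{X}$ on a set $X$ is graded by the degree in each variable. For a finite nonempty subset $Z\subseteq X$, its multilinear component in the variables $Z$ is the finite-dimensional space $\calO(Z)$.

A family of homogeneous elements $h_i$ of an algebra is \emph{irreducible} if no member lies in the subalgebra generated by the others; in particular, no member is zero. A family of elements $h_i$ is \emph{algebraically independent} if $r(h)\ne0$ for every nonzero $r$ in the free algebra on variables $t_i$. Here $r(h)$ is the result of the substitution $t_i\mapsto h_i$.

\subsection{Tree monomials and Gr\"obner bases}\label{sec:trees}

In each arity, fix a basis of the space of generating operations of $\calO$, a space which is closed under permutations of arguments. A \emph{monomial} on a finite totally ordered set $Z$ is a planar rooted tree whose leaves are labelled bijectively by $Z$ and whose internal vertices are labelled by basis operations of the appropriate arity, such that at each vertex the minimal leaves of the branches increase from left to right. A monomial represents an element of $\calO(Z)$.

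Take a connected nonempty set of internal vertices of a monomial $T$, and label each edge entering this set by the minimal leaf of the branch that it carries. The result is again a monomial, called a \emph{divisor} of $T$. Given an admissible ordering of monomials, $T$ is \emph{normal} if none of its divisors coincides, up to an order-preserving relabelling of leaves, with a leading term of the reduced Gr\"obner basis of $\calO^f$. We quote the basic properties of Gr\"obner bases.

\begin{proposition}[{\cite{DK}, \cite[Ch.~5]{BD}}]\label{prop:GB}
For every admissible ordering, the following statements hold.
\begin{enumerate}
\item[(a)] The normal monomials on $Z$ form a basis of $\calO(Z)$.
\item[(b)] The expansion of a monomial $T$ in this basis involves only monomials that do not exceed $T$.
\item[(c)] All proper divisors of a leading term of the reduced Gr\"obner basis are normal.
\end{enumerate}
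\end{proposition}

Parts (b) and (c) are used only in Section~\ref{sec:converse}.

We call a monomial \emph{elementary} if it has at least two leaves and its minimal leaf is a child of the root. If two monomials $S$ and $S'$ have the same minimal leaf $y$ and no other common leaf, then grafting $S'$ onto the leaf $y$ of $S$ gives a monomial $S*S'$. Every monomial $T\ne y$ with minimal leaf $y$ has a unique decomposition
\begin{equation}\label{eq:cut}
T=S*g,\qquad g\text{ elementary}.
\end{equation}
Indeed, $g$ must be the branch of $T$ whose root is the parent of $y$. The case $S=y$ is allowed.

\section{Elimination in the multilinear setting}\label{sec:elim}

In this section we fix an admissible ordering, and assume that every leading term of the reduced Gr\"obner basis of $\calO^f$ is elementary.

\begin{lemma}\label{lm:cut}
In the decomposition \eqref{eq:cut}, $T$ is normal if and only if both $S$ and $g$ are normal.
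\end{lemma}

\begin{proof}
Let $v$ be the root of $g$. Replacing the branch $g$ by its minimal leaf $y$ does not change the minimal leaf of any remaining branch. Hence the divisors of $T$ are the divisors of $S$, the divisors of $g$, and those divisors that contain both $v$ and its parent. In a divisor of the last kind, the minimal leaf $y$ is a child of $v$, and $v$ is not the root. Such a divisor is not elementary, so it is not a leading term.
\end{proof}

Fix an integer $n\ge1$. A \emph{marked set} is a finite set $X$ in which each element $x$ is assigned a nonempty subset $s(x)\subseteq[n]$, its \emph{support}. A nonempty subset $Z\subseteq X$ is \emph{separated} if its elements have pairwise disjoint supports; the union of these supports is denoted by $s(Z)$. Put
\[
\Sq{X}=\bigoplus_{Z\subseteq X\text{ separated}}\calO(Z).
\]
This is a finite-dimensional subspace of $\Fr{X}$. The remaining multihomogeneous components of $\Fr{X}$ span an ideal, so $\Sq{X}$ is also a quotient of $\Fr{X}$, and we give it the quotient algebra structure.

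We say that an element of $\Sq{X}$ has support $J$ if it lies in the sum of the spaces $\calO(Z)$ with $s(Z)=J$. A product of elements with pairwise disjoint supports is computed as in $\Fr{X}$, and its support is their union. A product in which two of the supports meet is zero. Thus $\Sq{X}$ is positively graded by the size of the support, and every support-preserving map from a marked set $W$ to $\Sq{X}$ extends to a support-preserving homomorphism $\Sq{W}\to\Sq{X}$. In particular, we are free to replace the generators of any given support by another basis of their span.

\begin{lemma}\label{lm:elim}
Let $X$ be a marked set and let $y\in X$. Let $K\subset\Sq{X}$ be the subalgebra of codimension one spanned by $\Sq{X}^2$ and $X\setminus\{y\}$. There is a marked set $W$ and a support-preserving isomorphism $\Sq{W}\cong K$.
\end{lemma}

\begin{proof}
Order $X$ so that $y$ is its minimal element. The normal monomials on separated subsets of $X$, other than $y$ itself, form a basis of $K$.

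Let $G$ be the set of normal elementary monomials on separated subsets containing $y$. Regard $W=G\sqcup(X\setminus\{y\})$ as a marked set, each element retaining the support that it has in $\Sq{X}$. Extend the order of $X\setminus\{y\}$ to $W$ so that the elements of $G$ come first. We show that the natural homomorphism $\Sq{W}\to K$ maps the basis of normal monomials bijectively onto the basis of $K$.

The support of every element of $G$ contains $s(y)$, so a separated subset of $W$ contains at most one element of $G$. The normal monomials of $\Sq{W}$ with no leaf in $G$ are mapped to themselves, and these are exactly the basis monomials of $K$ that do not involve $y$. Any other normal monomial of $\Sq{W}$ has exactly one leaf $g\in G$, and this is its minimal leaf. Renaming that leaf $y$ gives a normal monomial $S$, and the image in $K$ is $S*g$. All pairs $(S,g)$ of normal monomials with minimal leaf $y$, with $g$ elementary, for which $S*g$ is defined and has a separated set of leaves, arise exactly once in this way. By \eqref{eq:cut} and Lemma~\ref{lm:cut}, the monomials $S*g$ run exactly once through the basis monomials of $K$ that involve $y$.
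\end{proof}

\begin{proposition}\label{prop:multi}
Let $X$ be a marked set, and let $h_1,\ldots,h_q$ be an irreducible family in $\Sq{X}$, where $h_i$ has support $J_i$. Consider the marked set $Q=\{t_1,\ldots,t_q\}$ with $s(t_i)=J_i$. Then the homomorphism
\[
\varphi\colon\Sq{Q}\to\Sq{X},\qquad t_i\mapsto h_i,
\]
is injective.
\end{proposition}

\begin{proof}
We use induction on $\dim\Sq{X}$. We have $\Sq{X}=\kk X\oplus\Sq{X}^2$. Let $\ell_i$ be the component of $h_i$ in $\kk X$; it has support $J_i$.

Suppose that the $\ell_i$ do not span $\kk X$. After a support-preserving change of basis of $\kk X$, some generator $y$ occurs in none of them. Then all $h_i$ lie in the subalgebra $K\cong\Sq{W}$ of Lemma~\ref{lm:elim}. This subalgebra has smaller dimension, so the induction hypothesis applies.

Suppose now that the $\ell_i$ span $\kk X$; this includes the base case $X=\varnothing$. Choose a basis of $\kk X$ among them. The corresponding $h_i$ generate $\Sq{X}$, so by irreducibility they are the whole family. Hence $\varphi$ is surjective, and $Q$ and $X$ have the same number of elements of each support. The latter implies that $\dim\Sq{Q}=\dim\Sq{X}$, so $\varphi$ is injective.
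\end{proof}

\section{The criterion for the Nielsen--Schreier property}\label{sec:crit}

We can now prove the main theorem. Its hypothesis follows from (M1), so it contains \cite[Th.~4.1]{DU}.

\begin{theorem}\label{th:main}
Assume that, for some admissible ordering, every leading term of the reduced Gr\"obner basis of $\calO^f$ is elementary. Then every subalgebra of every free $\frM$-algebra is free.
\end{theorem}

The case of Lie algebras shows what linearization gains. Here the only leading term is $[a_1,[a_2,a_3]]$, and the normal elementary monomials with minimal leaf $y$ are the brackets $[y,x]$. Lemma~\ref{lm:elim} therefore retains only the first two terms of Lazard's infinite sequence of generators $x$, $[y,x]$, $[y,[y,x]]$, and so on. The later terms appear in linearized form, when different copies of $y$ are eliminated one after another.

We first treat homogeneous elements by linearization, and then pass to arbitrary subalgebras by taking highest components. The next lemma is the only place where the proof divides by an integer.

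\begin{lemma}\label{lm:linearize}
Under the assumption of Theorem~\ref{th:main}, every irreducible family of homogeneous elements of $\Fr{X}$ is algebraically independent.
\end{lemma}

\begin{proof}
A relation involves finitely many elements, so we may assume that $X$ is finite and that the family is $h_1,\ldots,h_q$. Put $d_i=\deg h_i$ and $Q=\{t_1,\ldots,t_q\}$, and give $t_i$ the weight $d_i$. Suppose that $r(h)=0$ for some $r\in\Fr{Q}$. We may assume that $r$ is homogeneous, of weight $n$ say, and we must show that $r=0$.

Introduce the marked sets
\begin{align*}
X'&=\{x^{(j)}\colon x\in X,\ j\in[n]\}, & s(x^{(j)})&=\{j\},\\
Q'&=\{t_{i,J}\colon i\in[q],\ J\subseteq[n],\ |J|=d_i\}, & s(t_{i,J})&=J,
\end{align*}
and the linearization homomorphisms
\begin{align*}
\lambda&\colon\Fr{X}\to\Sq{X'}, & x&\mapsto\textstyle\sum_j x^{(j)},\\
\mu&\colon\Fr{Q}\to\Sq{Q'}, & t_i&\mapsto\textstyle\sum_J t_{i,J}.
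\end{align*}
Write $\lambda(h_i)=\sum_{|J|=d_i}h_{i,J}$, where $h_{i,J}$ has support $J$. In the opposite direction, consider the homomorphisms
\[
\rho\colon\Fr{X'}\to\Fr{X},\quad x^{(j)}\mapsto x,
\qquad\quad
\sigma\colon\Fr{Q'}\to\Fr{Q},\quad t_{i,J}\mapsto d_i!\,t_i,
\]
which we apply to $\Sq{X'}$ and $\Sq{Q'}$ viewed as subspaces of the free algebras. We have
\begin{equation}\label{eq:restitution}
\rho(h_{i,J})=d_i!\,h_i,\qquad \sigma(\mu(r))=n!\,r.
\end{equation}
For the first formula, note that $\lambda$ turns a product of $d_i$ generators into a sum with $d_i!$ terms of support $J$, and $\rho$ sends each term back to that product. For the second, $\mu$ turns a product of $t_{i_1},\ldots,t_{i_m}$ of weight $n$ into a sum over the $n!/(d_{i_1}!\cdots d_{i_m}!)$ ordered partitions of $[n]$ into blocks of sizes $d_{i_1},\ldots,d_{i_m}$, and $\sigma$ sends each term to $d_{i_1}!\cdots d_{i_m}!$ times that product.

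The family $(h_{i,J})$ is irreducible in $\Sq{X'}$. Indeed, suppose that $h_{i,J}$ lies in the subalgebra generated by the other members. Taking components of support $J$, we express it as a linear combination of products of other members whose supports partition $J$. This equality holds in $\Fr{X'}$ as well. No factor has the form $h_{i,J'}$, because $J'\subseteq J$ and $|J'|=d_i$ force $J'=J$. Applying $\rho$ and using \eqref{eq:restitution}, we express $h_i$ through the $h_k$ with $k\ne i$, a contradiction.

By Proposition~\ref{prop:multi}, the homomorphism $\varphi\colon\Sq{Q'}\to\Sq{X'}$ with $\varphi(t_{i,J})=h_{i,J}$ is injective. Since $\varphi(\mu(t_i))=\lambda(h_i)$ for all $i$, we have
\[
\varphi(\mu(r))=\lambda(r(h))=0.
\]
Thus $\mu(r)=0$, and \eqref{eq:restitution} gives $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $H$ be a subalgebra of $\Fr{X}$. For $f\ne0$, let $\hat f$ be the highest homogeneous component of $f$. The elements $\hat f$ with $0\ne f\in H$ span a graded subalgebra $\hat H$, and each nonzero homogeneous element of $\hat H$ is of this form. Choose elements $h_i\in H$ such that the $\hat h_i$ form a basis of $\hat H$ modulo $\hat H^2$. The family $(\hat h_i)$ generates $\hat H$. It is irreducible because it is linearly independent modulo $\hat H^2$, so it is algebraically independent by Lemma~\ref{lm:linearize}.

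Give the variable $t_i$ the weight $\deg h_i$. If $p$ is a nonzero element of the free algebra on the $t_i$, and $\hat p$ is its component of highest weight, then
\[
p(h)=\hat p(\hat h)+\text{terms of lower degree},\qquad \hat p(\hat h)\ne0.
\]
Hence the $h_i$ are algebraically independent. Finally, for $0\ne f\in H$ we can write $\hat f=p(\hat h)$ with $p$ homogeneous. Then $f-p(h)\in H$ is zero or has lower degree than $f$, so the $h_i$ generate $H$ by induction on the degree.
\end{proof}

\section{Necessity of the criterion}\label{sec:converse}

The universal multiplicative enveloping algebra $U=U_\frM(\Fr{X})$ is the part of $\Fr{X\sqcup\{y\}}$ of degree one in $y$, see \cite[Sec.~2]{DU}. Multiplication is substitution for $y$, so that it extends the operation $*$ of Section~\ref{sec:trees}, and the unit is $y$. Let $U_+$ be the ideal of elements of positive degree in $X$.

The next theorem proves \cite[Conj.~4.8]{DU}. The implication $(1)\Rightarrow(2)$ is due to Umirbaev \cite{Um}, and the equivalence of (2) and (3) is stated in \cite{DZ} with a reference to \cite{DU}. We include the short arguments that we need.

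\begin{theorem}\label{th:equiv}
The following conditions are equivalent:
\begin{enumerate}
\item $\frM$ is a Nielsen--Schreier variety;
\item $U_\frM(A)$ is a free associative algebra for every free $\frM$-algebra $A$;
\item $\calO$ satisfies \textup{(M1)};
\item for some admissible ordering, every leading term of the reduced Gr\"obner basis of $\calO^f$ is elementary.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(3)\Rightarrow(4)$ is trivial, and $(4)\Rightarrow(1)$ is Theorem~\ref{th:main}. For the other two we use a standard remark: in a free algebra $A$ of any variety, elements $a_i$ that are linearly independent modulo $A^2$ are algebraically independent. Indeed, their linear parts can be included in a free generating set. So for $p\ne0$, the lowest component of $p$ evaluated on these linear parts is nonzero, and it is the lowest component of $p(a)$.

$(1)\Rightarrow(2)$. Let $K$ be the subalgebra of $\Fr{X\sqcup\{y\}}$ spanned by $X$ and by all elements of degree at least two. Extend $X$ to a multihomogeneous basis of $K$ modulo $K^2$. Since $K$ is free, the remark shows that this basis generates $K$ freely. Its members of degree zero in $y$ are the elements of $X$; let $G$ be the set of its members of degree one in $y$. Taking the part of $K$ of degree one in $y$, we find that $U_+$ is a free left $U$-module with basis $G$. As $U=\kk y\oplus U_+$, induction on the degree shows that the words in $G$ form a basis of $U$.

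$(2)\Rightarrow(3)$. We need just one feature of the reverse graded path-lexicographic ordering: among monomials on the same set of leaves, the elementary ones exceed all others. Let $L$ be a leading term, let $y$ be its minimal leaf, and let $X$ be the set of its other leaves. Subtracting scalars from the free generators of $U$, we see that $U_+$ is a free associative algebra without unit.

For $\varnothing\ne J\subseteq X$, the component of $U_+^2$ in $\calO(\{y\}\sqcup J)$ is spanned by non-elementary monomials. By Proposition~\ref{prop:GB}(b), it lies in the span of the non-elementary normal monomials. Hence the normal elementary monomials with minimal leaf $y$ are linearly independent modulo $U_+^2$. By the remark, distinct words in them are linearly independent.

Iterating \eqref{eq:cut}, we write each monomial on $\{y\}\sqcup X$ uniquely as $g_1*\cdots*g_m$ with elementary factors. The monomials whose factors are all normal are linearly independent, as we have just seen. They include all normal monomials, which form a basis, so they are precisely the normal monomials. Therefore $L$ has an elementary factor that is not normal. By Proposition~\ref{prop:GB}(c), this factor is $L$ itself.
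\end{proof}

\section{Identities of the form \texorpdfstring{$[x,f(x)]=0$}{[x,f(x)]=0}}\label{sec:example}

For algebras with one binary operation, put $a\circ b=ab+ba$ and $[a,b]=ab-ba$. Dotsenko and Zhakhayev \cite{DZ} treated the following varieties in the case where $f$ is a single $\circ$-product of copies of $x$. Their main example is the identity $x(x^2)^2=(x^2)^2x$, for which (M2) fails. Their Gr\"obner basis computation works for every $f$, and it is now all that is needed.

\begin{corollary}
Let $f(x)$ be a nonzero homogeneous element of degree at least two in the free nonassociative commutative algebra on $x$, with product $\circ$. Then the identity $[x,f(x)]=0$ defines a Nielsen--Schreier variety.
\end{corollary}

\begin{proof}
Take $\circ$ and $[-,-]$ as the generating operations. The full linearization of the identity is symmetric in its arguments, so it gives a single defining relation of $\calO^f$. The elementary monomials of this relation are those of $[a_1,\tilde f(a_2,\ldots,a_m)]$, where $\tilde f\ne0$ is the full linearization of $f$. Hence its leading term for the reverse graded path-lexicographic ordering is elementary. The root is the only vertex of this term labelled by the bracket, so two distinct occurrences of the term in a monomial cannot share an internal vertex. By the diamond lemma \cite{DK}, the relation is a Gr\"obner basis, and the result follows from Theorem~\ref{th:main}.
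\end{proof}

\end{document}
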